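\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\def\Ga{\Gamma}
\def\om{\omega}
\def\m{\mathfrak m}
\def\cO{\mathscr O}
\def\cF{\mathscr F}
\def\cE{\mathscr E}
\def\PP{\mathbb P}
\def\Db{\mathrm{D^b}}
\def\RG{\mathrm{R}\varGamma}
\def\lotimes{\otimes^{\mathrm L}}
\def\Wedge{{\textstyle\bigwedge}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
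\numberwithin{equation}{section}

\title[Rings with a $(d-2)$-cluster tilting module]{Classification of Cohen-Macaulay rings with\\ a $(d-2)$-cluster tilting module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study complete Cohen-Macaulay isolated singularities of dimension $d\geq4$ in characteristic zero which have a $(d-2)$-cluster tilting module. First we show that the endomorphism ring of such a module is derived equivalent to the blow-up of the anticanonical ideal, which has to be regular with closed fiber a projective space. Next we prove a converse, which gives a ring for every partition of $d$ into parts of size at least two. As an application we obtain the complete list of these rings in dimensions four and five, without assuming a grading: there are exactly two in each dimension. Furthermore, the basic cluster tilting module is always unique, and its stable endomorphism algebra is hereditary only for the cone over $\PP^1\times\PP^2$.
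\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Cluster tilting for non-Gorenstein rings}
Let $k$ be an algebraically closed field of characteristic $0$. In this paper a {\it singularity} is a non-regular complete Cohen-Macaulay local $k$-algebra $(R,\m)$ with residue field $k$ which is regular on the punctured spectrum. Its dimension is denoted by $d$ and its canonical module by $\om$. Following Iyama \cite{Iy1}, an object $M$ of the category $\CM R$ of maximal Cohen-Macaulay modules is {\it $n$-cluster tilting} if
\[
\begin{aligned}
\add M&=\{N\in\CM R\mid \Ext^i_R(M,N)=0\text{ for }0<i<n\}\\
&=\{N\in\CM R\mid \Ext^i_R(N,M)=0\text{ for }0<i<n\}.
\end{aligned}
\]
For $n=1$ this means finite representation type, and for $n=d-1$ it leads to non-commutative crepant resolutions \cite{Iy2,VdB}.

The value $n=d-2$ occurs in some remarkable non-Gorenstein examples. Auslander and Reiten \cite{AR} found two non-Gorenstein rings of finite representation type in dimension $3$, and Eisenbud and Herzog \cite{EH} proved that there are no further standard graded ones. In dimension $4$, Hanihara \cite{Ha} discovered that the completed Segre product $k[[x_0,x_1]]\#k[[y_0,y_1,y_2]]$ has a unique basic $2$-cluster tilting module. Its stable endomorphism algebra is the path algebra of the $3$-Kronecker quiver, so he regards this ring as a non-Gorenstein ring of {\it hereditary representation type}.

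Our purpose is to determine which other rings behave in this way. For positive integers $a_1,\ldots,a_e$ we put $r=a_1+\cdots+a_e$ and
\[ R(a_1,\ldots,a_e)=\prod_{l\geq0}H^0\bigl(\PP^r,\Sym^l(\cO(a_1)\oplus\cdots\oplus\cO(a_e))\bigr). \]
This ring has dimension $r+e=\sum_i(a_i+1)$. For example $R(r)$ is the $r$-th Veronese subring of $k[[y_0,\ldots,y_r]]$, and $R(1,1)$ is the Segre product above.

\begin{Thm}[Corollary \ref{examples}, Theorem \ref{list}]\label{iA}
Each $R(a_1,\ldots,a_e)$ of dimension $d\geq4$ has a $(d-2)$-cluster tilting module. In dimensions $4$ and $5$ there are no other examples:
\begin{enumerate}
\item A $4$-dimensional singularity has a $2$-cluster tilting module if and only if it is isomorphic to
\[ k[[x_0,x_1]]\#k[[y_0,y_1,y_2]]\quad\text{or}\quad k[[y_0,y_1,y_2,y_3]]^{(3)}. \]
\item A $5$-dimensional singularity has a $3$-cluster tilting module if and only if it is isomorphic to $R(1,2)$ or $R(4)$.
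\end{enumerate}
\end{Thm}

In arbitrary dimension, we find that the uniqueness observed in \cite{Ha} is a general phenomenon, whereas the hereditary property singles out that example.

\begin{Thm}[Theorems \ref{structure}, \ref{list}, \ref{hereditary}]\label{iB}
Let $R$ be a singularity of dimension $d\geq4$ with a basic $(d-2)$-cluster tilting module $M$.
\begin{enumerate}
\item $M$ is unique. It is the reflexive hull of the exterior algebra of the first syzygy of $\Hom_R(\om,R)$.
\item The stable endomorphism algebra $\underline{\End}_R(M)$ is hereditary if and only if $R\simeq k[[x_0,x_1]]\#k[[y_0,y_1,y_2]]$.
\item $R$ is never Gorenstein, and it is $\mathbb Q$-Gorenstein if and only if $R\simeq R(d-1)$.
\end{enumerate}
\end{Thm}

\subsection{The anticanonical blow-up}
These results come from a geometric description of $\End_R(M)$. We regard $\om$ and $\om^*=\Hom_R(\om,R)$ as fractional ideals, and let $V\subset\om^*$ be the $k$-span of a minimal system of generators. The {\it anticanonical blow-up} is
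\[ X=\Proj\bigoplus_{l\geq0}(\om^*)^l\ \subset\ \PP(V)\times\Spec R,\qquad \PP(V)=\Proj\Sym V. \]

\begin{Thm}[Theorem \ref{structure}, Proposition \ref{converse}]\label{iC}
A singularity $R$ of dimension $d\geq4$ has a $(d-2)$-cluster tilting module $M$ if and only if the following hold.
\begin{enumerate}
\item $X$ is regular, and its scheme-theoretic closed fiber is $\PP(V)$.
\item $\om_X\simeq\cO_X(-1)$.
\item $H^i(X,\cO_X(-i))=0$ for all $i>0$.
\end{enumerate}
In this case there is a triangle equivalence $\Db(\coh X)\simeq\Db(\md\End_R(M))$.
\end{Thm}

The key observation is that the elements of $\om^*$ define morphisms from the Nakayama functor of $\End_R(M)$ to the identity. These morphisms separate the points of $X$, which allows us to apply the intersection theorem without any bound on the dimension of the fibers.

Deducing regularity and a derived equivalence from the intersection theorem is the method of Bridgeland--King--Reid \cite{BKR}, adapted to non-commutative resolutions in \cite{VdB}; we use the commutative algebra in the form given by Bridgeland--Iyengar \cite{BI}. The tilting bundle which appears is Beilinson's \cite{Be}, used for determinantal rings by Buchweitz--Leuschke--Van den Bergh \cite{BLV}. The appearance of $R(1,1)$ in dimension four should be compared with Kawamata's classification of small contractions of smooth fourfolds \cite{Ka}.

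Let us state the limits of our results. We do not treat $n<d-2$. For $d\geq6$, Theorem \ref{iC} reduces the completeness of the list $R(a_1,\ldots,a_e)$ to the splitting of a vector bundle on $\PP^r$, which we establish only when its rank is at most $2$.

\section{Preliminaries on cluster tilting modules}
In Sections 2 and 3 we fix a singularity $R$ of dimension $d\geq4$, put $n=d-2$, and let $M$ be a basic $n$-cluster tilting module. Then $R$ is a normal domain and $R,\om\in\add M$. We write $K$ for the field of fractions, $U$ for the punctured spectrum, $D$ for the Matlis dual, and $\Syz$ for the kernel of a minimal free cover. We put
\[ N^*=\Hom_R(N,R),\qquad N^\vee=\Hom_R(N,\om),\qquad N^\dagger=\Hom_R(\om,N). \]
If $N$ is locally free on $U$ and $N'\in\CM R$, then $\depth N'=d$ gives
\begin{equation}\label{ext}
\Ext^i_R(N,N')\simeq H^i(U,N^*\otimes N')\qquad(0\leq i\leq d-2).
\end{equation}
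Together with local duality this yields, for a vector bundle $\cE$ on $U$,
\begin{equation}\label{dualU}
DH^i(U,\cE)\simeq H^{d-1-i}(U,\cE^*\otimes\om)\qquad(1\leq i\leq d-2).
\end{equation}
In particular $\depth\Hom_R(Y,Y')\geq d-1$ for $Y,Y'\in\add M$.

Let $\Ga=\End_R(M)$. We work with right modules, and write $P_Y=\Hom_R(M,Y)$ for $Y\in\add M$ and $S_Y$ for its top. Recall from \cite{Iy2} that $\Ga$ has global dimension at most $d$. Indeed, a second syzygy over $\Ga$ has the form $\Hom_R(M,N)$ with $N$ reflexive. Taking kernels of right $(\add M)$-approximations $d-2$ times replaces $N$ by some $N'\in\CM R$ with $\Ext_R^i(M,N')=0$ for $0<i<n$, so $N'\in\add M$.

\subsection{The higher Auslander--Reiten translation}
For $Y\in\add M$ we put $\sigma Y=\Syz(Y^\dagger)$, so that we have a minimal free cover
\begin{equation}\label{cover}
0\to\sigma Y\to F_Y\to Y^\dagger\to0.
\end{equation}
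This is the inverse $n$-Auslander--Reiten translation of \cite{Iy1}. We verify directly the properties which will be used.

\begin{Lem}\label{sigma}
\begin{enumerate}
\item We have $\sigma Y\in\add M$, and the $R$-dual of \eqref{cover} is an exact sequence $0\to Y^\vee\to F_Y^*\to(\sigma Y)^*\to0$.
\item $\sigma$ is a bijection from the indecomposable summands of $M$ other than $\om$ to those other than $R$.
\item $R$ is not Gorenstein.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Since $\depth Y^\dagger\geq d-1$, the module $\sigma Y$ is Cohen-Macaulay. For $0<i<n$, \eqref{ext} and \eqref{dualU} give
\[ \Ext^i_R(\sigma Y,M)=H^{i+1}(U,Y^*\otimes\om\otimes M)=D\Ext_R^{n-i}(M,Y)=0. \]
Hence $\sigma Y\in\add M$. Also $(Y^\dagger)^*=Y^\vee$ and $\Ext^1_R(Y^\dagger,R)=H^1(U,Y^\vee)=0$.

(2) By (1) every map $\sigma Y\to R$ extends to $F_Y$. As $\sigma Y\subset\m F_Y$, the module $\sigma Y$ has no free summand. If $Y$ has no summand $\om$, then $Y^\vee$ has no free summand, so it lies in $\m F_Y^*$. Thus
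\[ Y^\vee\simeq\Syz((\sigma Y)^*)=\sigma((\sigma Y)^\vee), \]
where the last $\sigma$ is taken for the $n$-cluster tilting module $M^\vee$. The same argument applied to $M^\vee$ shows that $N\mapsto(\sigma(N^\vee))^\vee$ is a two-sided inverse of $\sigma$ between the modules in $\add M$ without summand $\om$ and those without summand $R$. Both operations are additive, so they preserve indecomposability.

(3) Otherwise $Y^\dagger=Y$, and \eqref{cover} splits by (1) since $n\geq2$. Then $M$ is free, so all Cohen-Macaulay modules are free and $R$ is regular.
\end{proof}

It follows that the modules $Y_j=\sigma^jR$ reach $Y_r=\om$ for some $r\geq1$. We fix this $r$.

\begin{Lem}\label{bound}
We have $\dim V\leq r+1$.
\end{Lem}
\begin{proof}
Put $F_0=R$, $F_{j+1}=F_{Y_j}$ for $0\leq j\leq r$, and $F_{r+2}=0$. Since $\sigma\om=0$, for each $0\leq j\leq r+1$ we have a map
\[ \partial\colon F_{j+1}\twoheadrightarrow Y_j^\dagger\subset F_j\otimes\om^*, \]
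where $Y_{r+1}=0$ and $Y_j$ is the kernel of $\partial$ on $F_j$. We also write $\partial$ for the Koszul maps $\Wedge^{j+1}V\otimes R\to\Wedge^jV\otimes\om^*$.

Starting from $\varphi_0=1$ we construct $\varphi_j\colon\Wedge^jV\otimes R\to F_j$ such that $\partial\varphi_{j+1}=(\varphi_j\otimes1)\partial$. This is possible since the right-hand side is annihilated by $\partial$ on $U$, and so has image in $Y_j^\dagger$. The Koszul map $\Wedge^{j+1}V\to\Wedge^jV\otimes V$ is injective, so by induction each $\varphi_j$ is injective modulo $\m$. Hence $\Wedge^{r+2}V=0$.
\end{proof}

\subsection{The Nakayama functor}
Consider the $\Ga$-bimodule $B=\Hom_R(M,M^\dagger)\subset\Ga\otimes_RK$ and the functor $\nu=\RHom_\Ga(B,-)$. Since $\Ext^1_R(M,\sigma Y)=0$, the summands of $B$ have projective resolutions
\begin{equation}\label{resB}
0\to P_{\sigma Y}\to P_{F_Y}\to\Hom_R(M,Y^\dagger)\to0.
\end{equation}
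Thus $\nu$ has cohomological amplitude in $[0,1]$. By \eqref{resB} and Lemma \ref{sigma}(2), every indecomposable $Y\not\simeq\om$ in $\add M$ satisfies
\begin{equation}\label{simples}
\nu S_{\sigma Y}\simeq S_Y[-1].
\end{equation}
Each $t\in\om^*$ gives a bimodule map $\Ga\to B$ by multiplication, hence a morphism of functors $\theta_t\colon\nu\to\mathrm{id}$.

\begin{Lem}\label{serre}
For $C,C'\in\Db(\md\Ga)$ there is a natural isomorphism
\[ \RHom_R(\RHom_\Ga(C,C'),\om)\simeq\RHom_\Ga(C',\nu C). \]
In particular $D\Hom(C,C'[i])\simeq\Hom(C',\nu C[d-i])$ if $C$ has finite length cohomology.
\end{Lem}
\begin{proof}
As $C$ and $B$ are perfect, it suffices to identify the complexes of bimodules $\RHom_R(\Ga,\om)$ and $\RHom_\Ga(B,\Ga)$. Both have cohomology in degrees $0$ and $1$ only. The first has local cohomology only in degree $d$. The second is a complex of modules of depth $\geq d-1\geq3$ in degrees $0$ and $1$. So both have $H^i_\m=0$ for $i\leq2$, and each is obtained from its restriction to $U$ by applying $\tau_{\leq1}\RG(U,-)$. On $U$ both are the bimodule $\mathscr End(M)\otimes\om$, the first one by the trace pairing.
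\end{proof}

\section{From cluster tilting modules to the anticanonical blow-up}
Let $\pi\colon X\to\Spec R$ be the anticanonical blow-up, and view $\cO_X(1)=\om^*\cO_X$ as a subsheaf of $K$. The scheme $X$ is integral and $\pi$ is an isomorphism over $U$. Every closed point $x$ lies over $\m$, has residue field $k$, and satisfies $\dim\cO_{X,x}=d$ by the dimension formula. For $0\neq s\in V$ we have the affine chart $X_s=\Spec R[V/s]$.

\subsection{A family of modules}
For $Y\in\add M$ let $\cF_Y\subset Y^*\otimes K$ be the $\cO_X$-submodule generated by $Y^*$. Then $\cF=\cF_M$ is a sheaf of $\Ga$-modules with $\Hom_\Ga(P_Y,\cF)=\cF_Y$. Note that $\cF_R=\cO_X$ and $\cF_\om=\cO_X(1)$.

\begin{Lem}\label{flat}
Each $\cF_Y$ is locally free, and there is an exact sequence
\[ 0\to\cF_Y(-1)\to F_Y^*\otimes_R\cO_X\to\cF_{\sigma Y}\to0. \]
\end{Lem}
\begin{proof}
Let $y_1,\ldots,y_b\in Y^\dagger\subset Y\otimes K$ be the images of a basis of $F_Y$. For $\varphi\in Y^*$ we have $\varphi(y_i)\in\om^*$, so we get a map
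\[ \alpha\colon\cF_Y\to\cO_X(1)^b,\qquad\varphi\mapsto(\varphi(y_i))_i. \]
Multiplication by $s\in V$ is a map $Y\to Y^\dagger$. It lifts to $F_Y$ because $\Ext^1_R(Y,\sigma Y)=0$. So there are $\varphi_i\in Y^*$ with $sy=\sum_i\varphi_i(y)y_i$ for all $y\in Y$, and therefore
\[ \varphi=\sum_i\frac{\varphi(y_i)}{s}\,\varphi_i\qquad\text{for all }\varphi\in Y^*\otimes K. \]
This shows that $\alpha$ is a split monomorphism on $X_s$, so $\cF_Y$ is locally free.

The first map of the asserted sequence is $\alpha(-1)$. The second one is surjective by Lemma \ref{sigma}(1). The sequence is exact at the generic point, and hence exact since all three terms are vector bundles and the first map is locally split.
\end{proof}

We obtain a functor $\Phi$ and its left adjoint $\Psi$,
\[ \Phi=\RG(X,\cF\otimes-),\qquad\Psi=-\lotimes_\Ga\cF^*, \]
between the derived categories of quasi-coherent sheaves and of $\Ga$-modules. They restrict to functors between $\Db(\coh X)$ and $\Db(\md\Ga)$.

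\begin{Lem}\label{twist}
There is a natural isomorphism $\nu\Phi(G)\simeq\Phi(G(-1))$, under which $\theta_t$ is induced by $t\colon G(-1)\to G$.
\end{Lem}
\begin{proof}
By \eqref{resB}, the complex $\RHom_\Ga(B,\cF)$ is $F_M^*\otimes\cO_X\to\cF_{\sigma M}$. By Lemma \ref{flat} it is concentrated in degree $0$, and the multiplication $(M^*\otimes K)\times B\to M^*\otimes K$ identifies it with $\cF(-1)$ as a sheaf of $\Ga$-modules. Evaluation at $t\cdot1\in B$ is then multiplication by $t$. Since $B$ is perfect, we may tensor with $G$ and apply $\RG$.
\end{proof}

\subsection{The derived equivalence}
We use the following two facts for a Noetherian local ring $A$ of dimension $d$ containing a field. Let $Q$ be a non-acyclic complex of finite free $A$-modules in degrees $[0,d]$ with finite length cohomology. Then $H^d(Q)\neq0$ by the new intersection theorem. If moreover the residue field is a direct summand of $H^d(Q)$, then $A$ is regular \cite{BI}, and so $H^i(Q)=0$ for $i\neq d$ by the acyclicity lemma.

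For a closed point $x\in X$ put $E_x=\Phi(k(x))=\cF\otimes k(x)$. By Lemma \ref{twist} we have $\nu E_x\simeq E_x$.

\begin{Prop}\label{regular}
The scheme $X$ is regular, and the counit $\Psi(E_x)\to k(x)$ is an isomorphism for every closed point $x$.
\end{Prop}
\begin{proof}
The dual $Q$ of $\Psi(E_x)$ is a complex of vector bundles in degrees $[0,d]$, as $\Ga$ has global dimension at most $d$. Take $s\in V$ with $x\in X_s$. Then
\[ H^i(X_s,Q)=\Ext^i_\Ga(E_x,\cF(X_s)). \]
By Lemma \ref{twist}, $\theta_s$ is invertible on both $E_x$ and $\cF(X_s)$, and the function $t/s$ acts on both as $\theta_t\theta_s^{-1}$ for any $t\in V$. By naturality, $t/s$ acts on the above group as the scalar $(t/s)(x)$. The group is also annihilated by $\m$. Hence it is annihilated by the maximal ideal of $x$ in $R[V/s]$. The charts containing $x$ cover $X$, so all cohomology sheaves of $Q$ are direct sums of copies of $k(x)$.

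Next, $Q\lotimes k(x)=\RHom_\Ga(E_x,E_x)$. The module $E_x$ is a quotient of $P_R=M^*$ and $\Hom_\Ga(P_R,E_x)=k$, so $\End_\Ga(E_x)=k$. In particular $Q$ is not acyclic at $x$. By the facts above $\cO_{X,x}$ is regular and $Q\simeq k(x)^m[-d]$. Here $m=\dim H^0(Q\lotimes k(x))=1$. Therefore $\Psi(E_x)\simeq k(x)$, and the counit, being non-zero, is an isomorphism.
\end{proof}

\begin{Prop}\label{equiv}
$\Phi\colon\Db(\coh X)\to\Db(\md\Ga)$ is an equivalence.
\end{Prop}
\begin{proof}
Extend the unit to a triangle $\Ga\to\Phi(\cF^*)\to C\to\Ga[1]$. The cohomology of $C$ has finite length since $M$ is locally free on $U$.

We claim that $\RHom_\Ga(E_x,C)=0$. This means that
\[ \Psi\colon\Ext^i_\Ga(E_x,\Ga)\to\Ext^i_X(k(x),\cF^*) \]
is bijective for all $i$. By Lemma \ref{serre} and the regularity of $X$, both sides vanish for $i\neq d$ and have dimension $\rank M$ for $i=d$. Let $0\neq\xi\in\Ext^d_\Ga(E_x,\Ga)$. By Lemma \ref{serre} there is $\varphi\colon\Ga\to E_x$ with $\varphi\xi\neq0$. Proposition \ref{regular} shows that $\Psi$ is bijective on $\Ext^d_\Ga(E_x,E_x)$. So $\Psi(\xi)\neq0$, which proves the claim.

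By Lemma \ref{serre} we get $\RHom_X(\Psi C,k(x))=\RHom_\Ga(C,E_x)=0$ for all $x$, so $\Psi C=0$. Again by Lemma \ref{serre}, the $\om$-dual of $\RHom_\Ga(\Phi(\cF^*),C)$ is
\[ \RHom_\Ga(C,\Phi(\cF^*(-1)))=\RHom_X(\Psi C,\cF^*(-1))=0. \]
Thus the map $\Phi(\cF^*)\to C$ vanishes, and $C[-1]$ is a direct summand of $\Ga$. As $\Ga$ is torsion-free, $C=0$. So $\Psi$ is fully faithful.

Finally, if $G\in\Db(\coh X)$ and $\Phi G=0$, then $\RHom_X(k(x),G)=\RHom_\Ga(E_x,\Phi G)=0$ for all closed $x$, so $G=0$. Applying this to the cone of the counit completes the proof.
\end{proof}

\subsection{The closed fiber}
For a closed subscheme $X\subset\PP^r\times\Spec R$ containing the closed fiber $Z=\PP^r$, we put
\[ T_j=\Omega^j_{\PP^r}(j)\otimes\cO_X,\qquad G_j=\cO_Z(j-r-1)[r-j]\qquad(0\leq j\leq r). \]
Bott's formula gives
\begin{equation}\label{bott}
\RHom_X(T_i,G_j)=\begin{cases}k&(i=j),\\0&(i\neq j).\end{cases}
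\end{equation}

\begin{Thm}\label{structure}
We have $\dim V=r+1$, and conditions {\rm(1)--(3)} of Theorem \ref{iC} hold. Moreover
\[ M=\bigoplus_{j=0}^rY_j,\qquad Y_j\simeq H^0(X,T_j)\simeq\bigl(\Wedge^j\Syz(\om^*)\bigr)^{**}, \]
and $\Ga\simeq\End_X(\bigoplus_jT_j)$.
\end{Thm}
\begin{proof}
By \eqref{simples} and Lemma \ref{twist} we have $\Psi(S_Y)\simeq\Psi(S_{\sigma Y})(-1)[1]$ for indecomposable $Y\not\simeq\om$. By Lemma \ref{sigma}(2), an indecomposable summand $Y$ of $M$ other than the $Y_j$ satisfies $\sigma^lY\simeq Y$ for some $l>0$. Then $\Psi(S_Y)\simeq\Psi(S_Y)(-l)[l]$, which is impossible for a non-zero bounded complex. Hence $M=\bigoplus_jY_j$.

Put $G=\Psi(S_\om)(1)$, so that $\Psi(S_{Y_j})=G(j-r-1)[r-j]$. Since $\cF_\om=\cO_X(1)$ and $\cF_R=\cO_X$, we obtain
\[ \RG(X,G)=k,\qquad\RG(X,G(-i))=0\quad(1\leq i\leq r). \]
View $G$ as a complex on $\PP(V)\times\Spec R$. By Lemma \ref{bound} we have $\dim\PP(V)\leq r$. The semiorthogonal decomposition of a projective bundle then shows that $G$ is the pullback of the $R$-module $k$, that is, the structure sheaf of the closed fiber $\PP(V)$. Since $G$ comes from $X$, the scheme $X$ contains this fiber. Also $\RG(X,G(-\dim V))\neq0$, which forces $\dim V=r+1$.

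Thus the simple $\Ga$-modules correspond to the $G_j$. By \eqref{bott}, the minimal projective resolution of $\Phi(T_j)$ is $P_{Y_j}$. This gives the descriptions of $\Ga$ and of $Y_j=\Hom_\Ga(P_R,P_{Y_j})$. For the last formula for $Y_j$, note that it is reflexive and that $T_j=\Wedge^jT_1$.

Comparing Lemma \ref{serre} for $C=\Phi(\cO_X)$ with Grothendieck duality for $\pi$, we see that $\cO_X(-1)$ and $\om_X$ represent the same functor. This proves (2). Finally $T_r=\cO_X(-1)$, so for $i>0$ the complex $\Phi(\cO_X(-i))=\nu^{i-1}P_\om$ lies in degrees $\leq i-1$. This proves (3).
\end{proof}

\section{Construction of cluster tilting modules}
We turn to the converse. The following proposition applies to the anticanonical blow-up under conditions (1)--(3), where $r\geq1$ because $X$ is regular and $R$ is not. It therefore completes the proof of Theorem \ref{iC}.

\begin{Prop}\label{converse}
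Let $R$ be a complete normal local $k$-algebra with residue field $k$ and of dimension $d\geq4$. Let $r\geq1$, and let $X\subset\PP^r\times\Spec R$ be a regular integral closed subscheme which contains the closed fiber $Z$ and is isomorphic to the punctured spectrum away from $Z$. Suppose that $\om_X\simeq\cO_X(-1)$ and $H^i(X,\cO_X(-i))=0$ for $i>0$. Then $R$ is a singularity, and $M=\bigoplus_{j=0}^rH^0(X,T_j)$ is $(d-2)$-cluster tilting.
\end{Prop}
\begin{proof}
Put $n=d-2$ and $T=\bigoplus_jT_j$. We have $T_j^*\simeq T_{r-j}(1)$ and exact sequences
\begin{equation}\label{euler}
0\to T_{j+1}\to\cO_X^{\binom{r+1}{j+1}}\to T_j(1)\to0,\qquad T_{r+1}=0.
\end{equation}

{\it Step 1: $T$ is a tilting bundle.} By Castelnuovo--Mumford regularity, $H^p(\cO_X(-i))=0$ for $p\geq\max(i,1)$. The Koszul resolution of $T_j$ has a sum of copies of $\cO_X(-i)$ in homological degree $i-1$, for $i\geq1$. So $T_j$ has no higher cohomology, and neither has $T_j(1)$ by \eqref{euler}. In other words, the higher extensions between $\cO_X$ and $T\oplus T(1)$ vanish in both directions. For $p>0$, \eqref{euler} then gives
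\[ \Ext^p(T_{i+1},T_{j+1})\simeq\Ext^{p+1}(T_i(1),T_{j+1})\simeq\Ext^p(T_i,T_j). \]
By induction $\Ext^{>0}(T,T)=0$. The bundle $T$ generates, being the restriction of Beilinson's generator to a closed subscheme. We identify $\Db(\coh X)$ with $\Db(\md\Ga)$ for $\Ga=\End_X(T)$. Each $T_j$ is indecomposable since its restriction to $Z$ is, so by \eqref{bott} the simple modules are the $G_j$.

{\it Step 2: $M$ is Cohen-Macaulay and $\Ext^i_R(M,M)=0$ for $0<i<n$.} Put $M_j=H^0(T_j)$, so that $M_0=R$. The Grothendieck dual of $M_j$ is $\RG(T_j^*(-1))=M_{r-j}$. Hence $R$ and all $M_j$ are Cohen-Macaulay, $M_r=\om$, and $M^\vee\simeq M$. The dual of $\Ga$ is $\RHom(T(1),T)$, which lies in degrees $0$ and $1$ by \eqref{euler}. So $\depth\Ga\geq d-1$. It follows that $\Ga=\End_R(M)$, and \eqref{ext} gives the vanishing. Since $T_0\not\simeq T_r$ we have $R\not\simeq\om$, so $R$ is not regular.

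{\it Step 3: For $N\in\CM R$, the module $C=\Hom_R(M,N)$ has projective dimension at most $n-1$.} By Serre duality on $X$,
\[ D\Ext^n(C,G_j)\simeq\Ext^2(G_j(1),C). \]
If $j<r$, then $G_j(1)=G_{j+1}[1]$, and the right-hand side is $\Ext^1(G_{j+1},C)$. This vanishes because $\depth C\geq2$.

For $j=r$, the object $G_r(1)=\cO_Z$ is a $\Ga$-module of finite length, since $T^*|_Z$ has no higher cohomology. For $i\geq1$ we have $\Hom(\cO_Z,G_i)=\Hom(G_r,G_{i-1}[-1])=0$, so this module is a quotient of a sum of copies of $P_R$. On the other hand $\Hom_\Ga(P_R,H^2_\m(C))=H^2_\m(N)=0$. Hence $\Ext^2(\cO_Z,C)=\Hom_\Ga(\cO_Z,H^2_\m(C))=0$.

{\it Step 4: The conclusion.} Let $N\in\CM R$ satisfy $\Ext^i_R(M,N)=0$ for $0<i<n$. Take an exact sequence
\[ 0\to N\to I^1\to\cdots\to I^{n-1}\to N'\to0 \]
in $\CM R$ with $I^i\in\add\om$. It stays exact under $\Hom_R(M,-)$. By Step 3 for $N'$, the module $\Hom_R(M,N)$ is projective, so $N\in\add M$. The other half of the definition follows by applying $(-)^\vee$.
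\end{proof}

\begin{Cor}\label{examples}
If $R=R(a_1,\ldots,a_e)$ has dimension $d\geq4$, then it is a singularity with a $(d-2)$-cluster tilting module.
\end{Cor}
\begin{proof}
Let $\cE=\bigoplus_i\cO(a_i)$. The total space $\Spec_{\PP^r}\Sym\cE$ is proper over the spectrum of its ring of functions. As $\cE$ is very ample, this map contracts the zero section and is an isomorphism elsewhere. Let $X$ be its base change to the completion $R$. It is a closed subscheme of $\PP^r\times\Spec R$ containing the closed fiber, and $\om_X=\cO_X(-r-1+\sum_ia_i)=\cO_X(-1)$. The vanishing follows from $H^i(\PP^r,\cO(m-i))=0$ for $m\geq0$ and $i>0$.
\end{proof}

\section{Classification}
Let $R$ be a singularity of dimension $d\geq4$ with a basic $(d-2)$-cluster tilting module $M$, and let $Z=\PP^r\subset X$ be as in Theorem \ref{structure}. The ideal of $Z$ is $\mathscr I=\m\cO_X$. So the conormal bundle $\cE=\mathscr I/\mathscr I^2$ is globally generated, and adjunction gives
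\[ \rank\cE=e:=d-r,\qquad c_1(\cE)=r. \]
The projection $X\to\PP^r$ is a retraction onto $Z$.

\subsection{The conormal bundle}
\begin{Lem}\label{split}
If $\cE\simeq\bigoplus_{i=1}^e\cO(a_i)$, then all $a_i$ are positive and $R\simeq R(a_1,\ldots,a_e)$.
\end{Lem}
\begin{proof}
We have $a_i\geq0$ and $\sum_ia_i=r$. So $\Ext^1_Z(\cE,\Sym^l\cE)=0$ for all $l\geq0$, also when $r=1$. The retraction makes each $\cO_X/\mathscr I^l$ an $\cO_Z$-algebra, and $\mathscr I^l/\mathscr I^{l+1}=\Sym^l\cE$. We can therefore lift the identity of $\cE$ to compatible $\cO_Z$-linear maps $\cE\to\mathscr I/\mathscr I^l$. They induce isomorphisms of algebras $\Sym\cE/\Sym^{\geq l}\cE\simeq\cO_X/\mathscr I^l$. By the theorem on formal functions, $R\simeq\prod_lH^0(Z,\Sym^l\cE)$.

If some $a_i$ were $0$, then $R$ would be a power series ring $R'[[z]]$. This is impossible for a non-regular isolated singularity.
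\end{proof}

\begin{Lem}\label{lines}
We have $e\leq r$. If $e\leq2$, then $\cE$ is a direct sum of line bundles.
\end{Lem}
\begin{proof}
Let $H$ be the Hilbert scheme of lines in the fibers of $\pi$. It is supported over the closed point of $\Spec R$. So it is of finite type over $k$, and $H_{\rm red}$ is the Grassmannian of lines in $Z$, which has dimension $2r-2$.

The completed local ring of $H$ at a line $\ell$ prorepresents the embedded deformations of $\ell$ in $X$ over Artinian local $k$-algebras $A$. Indeed, such a deformation has ring of functions $A$, so it determines a map $R\to A$. The formal neighborhood of $Z$ is formally smooth over $k$, and the normal bundle of $\ell$ is $N=\cO(1)^{r-1}\oplus\cE^*|_\ell$. By standard deformation theory, this local ring has embedding dimension $h^0(N)$ and is defined by at most $h^1(N)$ equations. Hence
\[ 2r-2\geq\chi(N)=2r-2+e-r. \]
So $e\leq r$, and in the case of equality $H$ is a local complete intersection.

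For the second assertion we may assume $e=2$. Suppose first $r=2$. Each $\cE|_\ell$ is $\cO(1)^2$ or $\cO\oplus\cO(2)$. If the first type occurs, then $H$ is smooth at that line. Being irreducible and Cohen-Macaulay, $H$ is then reduced, hence smooth. This gives $h^0(\cE^*|_\ell)=0$ for every $\ell$, so the second type does not occur. In either case $\cE$ is uniform. By Van de Ven's theorem \cite{VdV}, a uniform bundle of rank two on $\PP^2$ either splits or is a twist of the tangent bundle. The latter has odd first Chern class, so $\cE$ splits.

Suppose next $r\geq3$. Let $\xi$ be the tautological class on $\PP(\cE)$ and $h$ the hyperplane class. The anticanonical class is $2\xi+h$, which is ample since $\cE$ is globally generated. A bundle of rank two on $\PP^r$ whose projectivization is Fano splits if $r\geq4$ \cite{APW}. If $r=3$, it either splits or is a twist of the null-correlation bundle \cite{SW}. The latter has even first Chern class, while $c_1(\cE)=3$.
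\end{proof}

\subsection{The list and hereditary representation type}
\begin{Thm}\label{list}
Let $R$ be a singularity of dimension $d\geq4$ with a $(d-2)$-cluster tilting module.
\begin{enumerate}
\item If $d=4$, then $R\simeq R(1,1)$ or $R(3)$.
\item If $d=5$, then $R\simeq R(1,2)$ or $R(4)$.
\item $R$ is $\mathbb Q$-Gorenstein if and only if $R\simeq R(d-1)$.
\end{enumerate}
\end{Thm}
\begin{proof}
If $d\leq5$, then $e\leq r$ forces $e\leq2$. So (1) and (2) follow from Lemmas \ref{split} and \ref{lines}.

For (3), if $e\geq2$ then $Z$ has codimension at least two in $X$. The class group of $R$ is then $\mathrm{Pic}\,X$, in which $\om_X=\cO_X(-1)$ has infinite order. If $e=1$, then $R\simeq R(d-1)$ by Lemma \ref{split}, and this is a cyclic quotient singularity.
\end{proof}

\begin{Thm}\label{hereditary}
The algebra $\underline{\End}_R(M)$ is hereditary if and only if $R\simeq R(1,1)$.
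\end{Thm}
\begin{proof}
For $R(1,1)$ it is the path algebra of the $3$-Kronecker quiver \cite{Ha}. If $r\leq2$, then $4\leq d\leq2r$ gives $r=e=2$, and so $R\simeq R(1,1)$. It remains to show that the algebra is not hereditary when $r\geq3$.

Contraction with a non-zero element of $V^*$ preserves the subbundles $T_j\subset\Wedge^jV\otimes\cO_X$. It gives maps $T_3\to T_2\to T_1$ whose composite is zero and whose restrictions to $Z$ are both non-zero. For $j\geq1$ we have $H^0(Z,\Omega^j(j))=0$, so any map to $T_j$ factoring through a trivial bundle vanishes on $Z$. By Theorem \ref{structure} we obtain maps $Y_3\to Y_2\to Y_1$ with zero composite, each of which is non-zero in the stable category. This cannot happen for a hereditary algebra, over which every non-zero map between indecomposable projective modules is injective.
\end{proof}

\end{document}
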